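\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hm}{\mathrm{hom}}
\newcommand{\tX}{\tilde X}

\begin{document}

\title{Conics and the surface of lines meeting a line on a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_L$ be the surface of lines meeting a generic line $L$ on a smooth cubic fourfold $X$. We give a short proof of Huybrechts' integral Hodge isometry between the primitive cohomology of $X$ and the primitive anti-invariant cohomology of $F_L$. It rests on two observations about plane conics, and it identifies all of $H^4(X,\ZZ)$ with $H^2(F_L,\ZZ)^-$. The companion results on Chow groups and motives are deduced in the same framework. An appendix contains a short proof of Ottem's theorem that $F_L$ is simply connected.
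\end{abstract}

\maketitle

Projection from a line turns a cubic hypersurface into a family of conics. For a cubic threefold, this leads to Mumford's description of the intermediate Jacobian as a Prym variety. For a smooth complex cubic fourfold $X\subset\PP^5$ and a generic line $L\subset X$, the components of the singular conics form a smooth surface $F_L$ in the Fano variety of lines $F(X)$. Its points are the lines that meet $L$. Exchanging the two components of a conic defines an involution $\iota$ of $F_L$, whose quotient is a quintic surface with $16$ nodes. The role of the Prym variety now falls to the lattice
\[
H^2(F_L,\ZZ)^-=\{\alpha\in H^2(F_L,\ZZ)\mid\iota^*\alpha=-\alpha\}.
\]

\subsection{} Write $g$ for the Pl\"ucker class on $F_L$, and $H^2(F_L,\ZZ)^-_\pr$ for the group of anti-invariant classes orthogonal to $g$. Our main purpose is to give a simple proof of the following theorem of Huybrechts \cite[Thm.\ 0.2]{Hu}, which builds on work of Izadi \cite{Iz} and Shen \cite{Sh1}.

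\begin{thm}\label{thm:main}
For every smooth cubic fourfold $X$ and a generic line $L\subset X$, the Fano correspondence and restriction to $F_L$ define Hodge isometries
\[
\bigl(H^4(X,\ZZ)_\pr(1),-(~.~)\bigr)\simeq\bigl(H^2(F(X),\ZZ)_\pr,q\bigr)\simeq\bigl(H^2(F_L,\ZZ)^-_\pr,\tfrac12(~.~)\bigr).
\]
\end{thm}

Here $q$ is the Beauville--Bogomolov--Fujiki form. The first isometry is the classical theorem of Beauville and Donagi \cite{BD}, which is quoted here as it is in \cite{Hu}. What has to be shown is that the composite map is an isometry onto $H^2(F_L,\ZZ)^-_\pr$. We prove this directly, in a stronger form. Let $h$ be the hyperplane class of $X$, let $k\in H^2(F_L,\ZZ)$ be the pull-back of the hyperplane class of the quintic, and let $\Psi\colon H^4(X,\ZZ)\to H^2(F_L,\ZZ)$ be induced by the universal line.

\begin{thm}\label{thm:full}
The formula $\Theta(a)=\Psi(a)-(a.h^2)(g-k)$ defines an isomorphism of integral Hodge structures
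\[
\Theta\colon H^4(X,\ZZ)(1)\xrightarrow{\ \sim\ }H^2(F_L,\ZZ)^-
\]
with $(\Theta a.\Theta b)=-2(a.b)$ and $(\Theta a.g)=(a.h^2)$.
\end{thm}

This also provides the isometry between the two lattices of rank $23$ that is suggested in \cite[Rem.\ 3.2(i)]{Hu}, with the form on $F_L$ halved as before.

The proof uses two facts about a plane conic. First, two of its points are orthogonal for the polar form exactly when they coincide or span a line in the conic. This computes the intersection form. Second, a cohomology class of degree two on a singular conic is the same as a choice of an integer for each component. Together with the Lefschetz hyperplane theorem for the quintic, this gives bijectivity over $\ZZ$. Nothing has to be known in advance about the cohomology of $F_L$, and the pair $(X,L)$ is never deformed.

\subsection{} The first fact yields an identity of algebraic cycles. It therefore also leads to the next result \cite[Thm.\ 0.4]{Hu}, whose two parts go back to Shen \cite[Thm.\ 4.7]{Sh1} and to Bolognesi and Pedrini \cite[Prop.\ 2.7]{BP}.

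\begin{thm}\label{thm:chow}
The universal line induces isomorphisms
\[
\CH_0(F_L)^-_\hm\simeq\CH_1(X)_\hm\quad\text{and}\quad\hh^2(F_L)^-_\pr\simeq\hh^4(X)_\pr(1)
\]
of integral Chow groups and of rational Chow motives, respectively.
\end{thm}

\subsection{} Section \ref{sec:polar} treats the polar form. Section \ref{sec:hodge} completes the proof of Theorems \ref{thm:main} and \ref{thm:full}, and ends with a comparison with earlier work and the sources of the ideas. Theorem \ref{thm:chow} is proved in Section \ref{sec:chow}. The appendix, on which nothing else depends, deals with the fundamental group of $F_L$. Cohomology has integral coefficients throughout.

\section{The conic fibration and its polar form}\label{sec:polar}

\subsection{} We write $F=F_L$ and recall its construction from Voisin \cite[\S3]{Vo}. The planes $\Pi_y\supset L$ are parametrized by $y\in\PP^3$. As $L$ is generic, none of them lies in $X$, so $X\cap\Pi_y=L+Q_y$ for a conic $Q_y$. The discriminant $D\subset\PP^3$ of this family is a quintic. Its only singularities are $16$ nodes, which are the points where $Q_y$ is a double line. The surface $F$ is smooth, and each of its lines, including $L$, lies in exactly one conic $Q_y$. The resulting morphism $\pi\colon F\to D$ is the quotient by $\iota$.

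The total space of the family is the blow-up $\tau\colon\tX\to X$ along $L$, with exceptional divisor $E$. Let $\phi\colon\tX\to\PP^3$ be the flat morphism with fibres $Q_y$. The universal line $p\colon P\to F$ maps to $\tX$ by a morphism $r$ with $\phi\circ r=\pi\circ p$. We consider the mutually transposed correspondences
\[
\Psi=p_*r^*\quad\text{and}\quad\Phi=r_*p^*.
\]
On the subgroup $H^4(X)\subset H^4(\tX)$, this $\Psi$ is the map of the introduction.

\subsection{} Let $\eta$ denote the hyperplane class of $\PP^3$ and also its pull-back to $\tX$. Then $[E]=h-\eta$, and $\varepsilon=h^2-h\eta$ is the class of a fibre of $E\to L$. On $\tX$ we have
\[
h^4=h^3\eta=h^2\eta^2=3,\qquad h\eta^3=2,\qquad\eta^4=0.
\]
Since $\eta^2=h^2-2\varepsilon+[E]^2$, the blow-up formula can be written as
\begin{equation}\label{eq:blowup}
H^2(\tX)=\ZZ h\oplus\ZZ\eta,\quad H^3(\tX)=0,\quad H^4(\tX)=H^4(X)\oplus\ZZ\varepsilon\oplus\ZZ\eta^2.
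\end{equation}
The projection formula and the definition of the Pl\"ucker class give, already in $\CH^*(F)$,
\begin{equation}\label{eq:values}
\Psi(1)=\Psi(\eta)=\Psi(\eta^2)=0,\quad\Psi(h)=[F],\quad\Psi(h\eta)=k,\quad\Psi(h^2)=g.
\end{equation}

\subsection{} Subscripts indicate pull-back from the two factors of $\tX\times\tX$.

\begin{prop}\label{prop:polar}
In $\CH^4(\tX\times\tX)$ one has
\[
2[\Delta_{\tX}]+\Phi\circ\Psi=(h_1+h_2+\eta_1)\cdot\sum_{i=0}^3\eta_1^i\eta_2^{3-i}.
\]
\end{prop}

\begin{proof}
The scheme $W=\tX\times_{\PP^3}\tX$ is the flat pull-back of the diagonal of $\PP^3$. It thus has pure dimension five and class $\sum\eta_1^i\eta_2^{3-i}$. In the $\PP^2$-bundle $\mathrm{Bl}_L\PP^5\to\PP^3$, the divisor $\tX$ has class $2h+\eta$, so it is defined by a quadratic form with values in $\ko_{\PP^3}(1)$. The associated bilinear form $\beta$ is a section of $\ko_W(h_1+h_2+\eta_1)$. We compute its divisor.

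For $x,x'\in Q_y$, we have $\beta(x,x')=0$ if and only if $x=x'$ or the line through $x$ and $x'$ lies in $Q_y$. Hence the zero set of $\beta$ is $\Delta_{\tX}\cup Z$, where $Z$ is the image of $P\times_FP$. Two distinct points determine their line, so $P\times_FP\to Z$ is birational and $[Z]=\Phi\circ\Psi$.

Analytically near a smooth point of $D$, the quadratic form can be written as $uv-tw^2$, where $t$ is a reduced equation of $D$. Up to exchanging $u$ and $v$, a general point of any component of $Z$ lies in the chart $u=u'=1$ of $W$. This chart also meets the diagonal. On it $v=tw^2$ and $v'=tw'^2$, so $(y,w,w')$ are coordinates and
\[
\beta=uv'+u'v-2tww'=t\,(w-w')^2.
\]
Therefore the divisor of $\beta$ is $Z+2\Delta_{\tX}$.
\end{proof}

Pairing this identity with $a\times b$, for $a,b\in H^4(\tX)$, gives
\begin{equation}\label{eq:form}
(\Psi a.\Psi b)=-2(a.b)+(a.h\eta)(b.\eta^2)+(a.\eta^2)(b.h\eta)+(a.\eta^2)(b.\eta^2).
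\end{equation}
The case $b=h\eta$ reads
\begin{equation}\label{eq:k}
(\Psi a.k)=5(a.\eta^2),\quad\text{and in particular}\quad(k.k)=10.
\end{equation}

\section{The anti-invariant lattice}\label{sec:hodge}

\subsection{} Consider the sheaf $\kr=R^2\phi_*\ZZ$ on $\PP^3$, whose stalk at $y$ is $H^2(Q_y)$. We view sheaves on $D$ as sheaves on $\PP^3$. Taking the degree of a class on each line of $Q_y$ defines
\[
r^*\colon\kr\to R^2(\pi\circ p)_*\ZZ=\pi_*\ZZ_F.
\]
Taking its degree on the cycle $[Q_y]$, which is locally constant in $y$ by flatness, defines $\deg\colon\kr\to\ZZ_{\PP^3}$. Finally, $\ZZ_D$ is the invariant part of $\pi_*\ZZ_F$, so $1+\iota^*$ defines a norm map $N\colon\pi_*\ZZ_F\to\ZZ_D$.

\begin{lem}\label{lem:sheaf}
With the last map given by $(s,n)\mapsto N(s)-n|_D$, the sequence
\[
0\to\kr\xrightarrow{\ (r^*,\,\deg)\ }\pi_*\ZZ_F\oplus\ZZ_{\PP^3}\to\ZZ_D\to0
\]
is exact.
\end{lem}

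\begin{proof}
We look at the stalks. For a smooth conic, $\deg$ is bijective and the other two sheaves vanish. For a pair of distinct lines, the two maps are $(a,b)\mapsto(a,b,a+b)$ and $(a,b,n)\mapsto a+b-n$. For a double line, they are $a\mapsto(a,2a)$ and $(a,n)\mapsto2a-n$.
\end{proof}

\subsection{} Let $(\eta^2)^\perp\subset H^4(\tX)$ be the orthogonal complement of the isotropic class $\eta^2$.

\begin{prop}\label{prop:iso}
The surface $F$ is connected, $H^1(F)=0$, and $H^2(F)$ is torsion free. Moreover, $\Psi$ induces an isomorphism
\[
(\eta^2)^\perp/\ZZ\eta^2\xrightarrow{\ \sim\ }H^2(F)^-.
\]
\end{prop}

\begin{proof}
Every conic is connected and simply connected, so the only non-zero direct images of $\ZZ$ under $\phi$ are $\ZZ_{\PP^3}$ and $\kr$. As $\phi^*\colon H^*(\PP^3)\to H^*(\tX)$ is injective, the Leray spectral sequence degenerates and
\[
H^i(\PP^3,\kr)=H^{i+2}(\tX)/\phi^*H^{i+2}(\PP^3).
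\]
By \eqref{eq:blowup}, for $i=0,1,2$ these groups are $\ZZ$, $0$, and the free group $H^4(\tX)/\ZZ\eta^2$.

Since $\PP^3\setminus D$ is a smooth affine threefold, the Lefschetz theorem \cite[\S7]{Mi} gives $H_i(D)\simeq H_i(\PP^3)$ for $i\le1$. Hence $H^0(D)=\ZZ$, $H^1(D)=0$, and $H^2(D)$ is torsion free.

The cohomology sequence of Lemma \ref{lem:sheaf} now shows that $H^0(F)=\ZZ$ and $H^1(F)=0$, and it continues with
\begin{equation}\label{eq:les}
0\to H^4(\tX)/\ZZ\eta^2\to H^2(F)\oplus\ZZ\eta\to H^2(D).
\end{equation}
Both outer groups are torsion free, and so $H^2(F)$ is torsion free.

The Leray spectral sequence is functorial with respect to $r$, and its edge map for the $\PP^1$-bundle $p$ is $p_*$. Thus the first map in \eqref{eq:les} has the form $a\mapsto(\Psi a,n(a)\eta)$. Pulling the relation $N(\Psi a)=n(a)\eta|_D$ back to $F$ gives $\Psi a+\iota^*\Psi a=n(a)k$. Intersecting with $k$ and using \eqref{eq:k}, we find $n(a)=(a.\eta^2)$. Exactness of \eqref{eq:les} therefore says that $\Psi$ maps $(\eta^2)^\perp/\ZZ\eta^2$ isomorphically onto the kernel of $N\colon H^2(F)\to H^2(D)$.

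This kernel is $H^2(F)^-$. Indeed, $N\alpha=0$ implies $\alpha+\iota^*\alpha=\pi^*N\alpha=0$. Conversely, if $\iota^*\alpha=-\alpha$, then $N\alpha=N\iota^*\alpha=-N\alpha$ in the torsion free group $H^2(D)$.
\end{proof}

\subsection{} It remains to pass from $\tX$ to $X$.

\begin{proof}[Proof of Theorem \ref{thm:full}]
A class $a\in H^4(X)$ restricts to zero on $L$, hence on $E$. So $(a.\varepsilon)=0$ and $(a.\eta^2)=(a.h\eta)=(a.h^2)$. Furthermore, $(\varepsilon.\eta^2)=1$ and $(\varepsilon.\varepsilon)=(\varepsilon.h\eta)=0$. In view of \eqref{eq:blowup}, it follows that
\[
H^4(X)\to(\eta^2)^\perp/\ZZ\eta^2,\qquad a\mapsto\tilde a=a-(a.h^2)\,\varepsilon
\]
is bijective and preserves the intersection form. By \eqref{eq:values} we have $\Psi\tilde a=\Theta a$. Proposition \ref{prop:iso} thus shows that $\Theta$ maps $H^4(X)$ bijectively onto $H^2(F)^-$. It respects the Hodge structures, as it is given by an algebraic correspondence. Lastly, \eqref{eq:form} yields
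\[
(\Theta a.\Theta b)=-2(\tilde a.\tilde b)=-2(a.b)
\]
and
\[
(\Theta a.g)=(\Psi\tilde a.\Psi h^2)=-2(\tilde a.h^2)+3(\tilde a.h\eta)=(a.h^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the last formula, $\Theta a$ is primitive exactly when $a$ is, and then $\Theta a=\Psi a$. So $\Psi$ is a Hodge isometry between the two outer lattices in the theorem. It is the composition of the Beauville--Donagi isometry with restriction to $F$. Hence restriction is a Hodge isometry onto $H^2(F)^-_\pr$ as well.
\end{proof}

\subsection{} The proof in \cite{Hu} embeds $H^2(F(X))_\pr$ into $H^2(F)^-_\pr$ with finite index and then compares discriminants. The embedding is obtained from the Bloch--Srinivas principle, deformation to a very general cubic, and a computation with $\mathrm{c}_2(F(X))$ and Lagrangian surfaces. The comparison needs two further results. One is that $H^2(F)$ is torsion free, which is derived from the theory of even sets of nodes and of surfaces of general type. The other is that the form on $H^2(F)^-$ is divisible by two, for which another deformation argument is used. Shen \cite{Sh1} determines the $\ZZ[\iota]$-module $H^2(F)$ by equivariant cohomology and computes the relevant determinants. From these one can also extract the abstract isometry type of $H^2(F)^-$. His method, also for general conic bundles \cite[\S6]{Sh1}, takes $H_1(F)=0$ as an input, and this needs a separate proof. In the argument above, \eqref{eq:form} and \eqref{eq:les} replace all these steps.

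The use of the conic fibration goes back to Mumford and Beauville \cite{Be}, and in the present setting to Izadi \cite{Iz} and Shen. That it might give a direct proof of Theorem \ref{thm:main} was suggested by Kuznetsov, see \cite[Rem.\ 3.2(ii)]{Hu}. Bernardara et al.\ \cite[\S2.2]{BFK} adapt Beauville's argument to conic bundles over threefolds and compare the two Hodge structures by means of $\Phi$. By \eqref{eq:form} and Proposition \ref{prop:iso}, $\Phi$ maps $H^2(F)^-$ onto twice the lattice $(\eta^2)^\perp/\ZZ\eta^2$, which is why we work with $\Psi$.

Lemma \ref{lem:sheaf} is a variant of the description of $R^2\phi_*\ZZ$ given by Corti, Gugiatti, and Rodriguez Villegas \cite[Thm.\ 3]{CGR} for conic bundles over surfaces. Our version records the multiplicity of the double lines. Decompositions of the diagonal in the spirit of Proposition \ref{prop:polar} are known for conic bundles over surfaces, see Nagel and Saito \cite{NS}.

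\section{Zero-cycles and motives}\label{sec:chow}

\subsection{} Put $c=h^2-3\varepsilon$ and $\delta=\Psi c=3k-2g$. In cohomology $\delta=\Theta(h^2)$, so $\iota^*\delta=-\delta$ and $(\delta.\delta)=-6$. The first equality also holds in $\mathrm{Pic}(F)$, because $H^1(F)=0$. Cohomological versions of the next formula appear in \cite{Be,Iz,BFK}.

\begin{lem}\label{lem:other}
In $\CH^2(F\times F)$ one has $\Psi\circ\Phi=[\Gamma_\iota]-[\Delta_F]$.
\end{lem}

\begin{proof}
Lines in different fibres of $\phi$ are disjoint. So the two-dimensional class $\Psi\circ\Phi=(p\times p)_*(r\times r)^*[\Delta_{\tX}]$ is supported on $F\times_DF=\Delta_F\cup\Gamma_\iota$. As $F$ is irreducible, it equals $m[\Delta_F]+n[\Gamma_\iota]$ for some integers $m,n$. By \eqref{eq:form} and Poincar\'e duality, $\Phi k=5\eta^2$ and $\Phi\delta=-2c+3\eta^2$ in cohomology. Thus $\Psi\Phi k=0$ and $\Psi\Phi\delta=-2\delta$, which means $m+n=0$ and $m-n=-2$.
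\end{proof}

\subsection{} For the first part of Theorem \ref{thm:chow} we use the same two general results as \cite{Hu}. By Roitman's theorem \cite{Ro}, $\CH_0$ of a smooth projective variety with $H^1=0$ is torsion free, and this applies to $F$. Moreover, $\CH_1(X)$ is generated by lines \cite{Sh2}. Hence $\CH_1(X)_\hm$ is a quotient of $\CH_0(F(X))_\hm$ and is therefore divisible.

The blow-up formula identifies $\CH_1(X)_\hm$ with $\CH_1(\tX)_\hm$. On this group $\Phi\Psi=-2$, for the right hand side in Proposition \ref{prop:polar} is a sum of exterior products, and these annihilate homologically trivial cycles. On $\CH_0(F)^-_\hm$ we have $\Psi\Phi=-2$ by Lemma \ref{lem:other}, so $\Phi$ is injective there. Any $z\in\CH_1(X)_\hm$ can be written as $4z'$ with $z'\in\CH_1(X)_\hm$. Then
\[
z=\Phi\Psi\Phi\Psi z'=\Phi\bigl((\iota^*-1)\Psi z'\bigr)
\]
lies in the image of $\CH_0(F)^-_\hm$.\qed

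\subsection{} For the second part, cycles have rational coefficients. The motives $\hh^2(F)^-_\pr$ and $\hh^4(X)_\pr$ are defined by the symmetric projectors
\[
e_F=\tfrac12\bigl([\Delta_F]-[\Gamma_\iota]\bigr)+\tfrac16\,\delta\times\delta
\quad\text{and}\quad
e_X=[\Delta_X]-\tfrac13\sum_{i=0}^4h^i\times h^{4-i}.
\]
As $\tau_*\tau^*=\mathrm{id}$, we may replace $(X,e_X)$ by $(\tX,e)$, where $e=(\tau\times\tau)^*e_X$.

Call a class in $\CH^4(\tX\times\tX)$ \emph{tautological} if it is a polynomial in $h_1,h_2,\eta_1,\eta_2$. Such classes are closed under composition. We make three observations.

\smallskip
(i) \emph{If $T$ is tautological, then $eTe=0$ and $e_F\Psi T\Phi e_F=0$.} Let $A$ be $e$ or $e_F\Psi$. Then $A$ annihilates every monomial in $h,\eta$ of degree $i\le2$. For $e$, this holds because $\tau_*$ sends the monomial to $h^i$. For $e_F\Psi$, it follows from \eqref{eq:values}, since $e_F$ annihilates $[F]$, $k$, and $\delta$. If $u,v$ are monomials whose degrees add up to four, we conclude that $A\circ(u\times v)\circ{}^tA=Au\times Av=0$.

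\smallskip
(ii) \emph{The class $e-[\Delta_{\tX}]$ is tautological.} Indeed, $(\tau\times\tau)^*[\Delta_X]-[\Delta_{\tX}]$ is supported on $E\times E$. Since $E$ is a $\PP^2$-bundle over $L$, the Chow ring of $E\times E$ is generated by the restrictions of the $h_i$ and $\eta_i$. Now use $[E]=h-\eta$.

\smallskip
(iii) \emph{The class $\Phi e_F\Psi+2[\Delta_{\tX}]$ is tautological.} Lemma \ref{lem:other} and $\delta=\Psi c$ give
\[
\Phi e_F\Psi=-\tfrac12(\Phi\Psi)\circ(\Phi\Psi)+\tfrac16\,\Phi\Psi c\times\Phi\Psi c,
\]
and the assertion follows by substituting Proposition \ref{prop:polar}.

\smallskip
Together with Lemma \ref{lem:other}, these observations yield
\[
(e_F\Psi e)(e\Phi e_F)=e_F\Psi\Phi e_F=-2e_F\quad\text{and}\quad(e\Phi e_F)(e_F\Psi e)=-2e.
\]
So $e\Phi e_F\colon\hh^2(F)^-_\pr\to\hh^4(X)_\pr(1)$ is an isomorphism with inverse $-\frac12e_F\Psi e$.\qed

\appendix
\section{The fundamental group}

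Proposition \ref{prop:iso} implies $H_1(F)=0$. Ottem \cite[Thm.\ A.1]{Hu} proved more.

\begin{thm}\label{thm:pi1}
The fundamental group of $F$ is trivial.
\end{thm}

We start from the same birational model of $F$ as Ottem. In place of his study of linear systems and the Lefschetz theorem of Goresky and MacPherson, we exhibit one simply connected fibre of its projection to $L$.

\begin{proof}
The pairs $(x,L')$, with $L'\subset\PP^5$ a line and $x\in L\cap L'$, form a $\PP^4$-bundle over $L$. For a cubic form $f$ vanishing on $L$, the condition $f|_{L'}=0$ defines a subscheme $S_f$, the zero scheme of a section of a vector bundle of rank three. The projection $\rho\colon S_f\to L$ has the section $x\mapsto(x,L)$. Its fibres are connected, being cut out by three equations in $\PP^4$.

Call $f$ \emph{good} if $S_f$ is a smooth surface. The good forms make up a Zariski open set in a vector space, so their surfaces $S_f$ are all diffeomorphic. The equation of $X$ is good. To see this, note that the map $\LL\to X$ from the universal line over $F(X)$ is smooth along the generic line, whose normal bundle is globally generated. Generic smoothness then applies to the first projection $\LL\times_X\LL\to F(X)$, whose fibre over $L$ is $S_f$. This surface is birational to $F$. It therefore suffices to find one good $f$ with $\pi_1(S_f)=1$.

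For good $f$, the group $\pi_1(S_f)$ is generated by loops in any one smooth fibre of $\rho$. Indeed, it is a quotient of the fundamental group of the union of the smooth fibres. The latter group is generated by loops in one fibre and loops in the section, and the section is a sphere in $S_f$.

Now let $L=\{y_0=y_1=y_2=y_3=0\}$, in coordinates $[x_0:x_1:y_0:\dots:y_3]$, and take
\[
f_0=x_0^2y_0+x_0x_1y_1+x_1^2y_2-x_0y_2^2+y_0y_1^2-y_3^3.
\]
The line from $[1:t:0]\in L$ to $[0:u:y]$ gives a point of $S_{f_0}$ when
\[
y_0+ty_1+t^2y_2=0,\qquad uy_1+2tuy_2-y_2^2=0,\qquad u^2y_2+y_0y_1^2-y_3^3=0.
\]
Let $C$ be the fibre over $t=0$. In the chart $u=1$ it is the affine line $y=(0,s^6,s^3,s)$, $s\in\CC$, along which the Jacobian matrix with respect to $y_0,y_1,y_2$ is invertible. The only other point of $C$ is $u=0$, $y=(0,1,0,0)$. There, in the chart $y_1=1$, the three equations have the independent differentials $dy_0+dt$, $du$, $dy_0$. So $C$ is homeomorphic to a sphere, and $S_{f_0}$ is a smooth surface along $C$.

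Choose a small closed disc $B\subset L$ around $t=0$. The part of $S_{f_0}$ over $B$ is a compact manifold with boundary that deformation retracts onto $C$, and $\rho$ is submersive along its boundary. By Ehresmann's theorem, the part of $S_f$ over $B$ is diffeomorphic to it for all $f$ near $f_0$, and hence simply connected. As good forms are dense, we can choose such an $f$ to be good. Then every loop in a smooth fibre over $B$ is contractible in $S_f$, so $\pi_1(S_f)=1$.
\end{proof}

\begin{remark}
We have now also recovered \cite[Thm.\ 0.1]{Hu}. By Theorem \ref{thm:full}, the lattice $H^2(F)^-$ is even, of signature $(2,21)$, and of K3 type. The Lefschetz fixed point formula $16=2+\operatorname{rk}H^2(F)^+-23$ gives $b_2(F)=60$, so the Euler number is $62$. The canonical class of $F$ is $k$, because $\pi$ is \'etale in codimension one. Thus $\mathrm{c}_1^2(F)=10$, and Noether's formula gives $\chi(\ko_F)=6$ and $p_g(F)=5$. Like Theorem \ref{thm:pi1}, these statements are invariant under deformation of the pair $(F,\iota)$. They hold for the double cover of every even $16$-nodal quintic, since these quintics form an irreducible family by Catanese \cite[Thm.\ 3.3 \& Rem.\ 3.4]{Ca}.
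\end{remark}

\end{document}
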